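\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\git}{/\!\!/}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fS}{\mathfrak S}

\begin{document}

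\title[Bott vanishing for quotients of points]{Bott vanishing for GIT quotients of points: arbitrary weights and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torres proved Bott vanishing for the GIT quotients of $(\PP^1)^n$ by $PGL_2$, assuming characteristic zero and no strictly semi-stable points. We remove both hypotheses. In every characteristic, the quotient for a primitive polarization $(d_1,\dots,d_n)$ satisfies Bott vanishing if and only if $\sum d_i\ge 2n-4$. We then find how far the theorem extends to $(\PP^r)^n$. Stable quotients satisfy Bott vanishing in characteristic $0$ and in characteristic $p\ge n-2$, and this bound is optimal for every $n\ge 11$. For each $r\ge2$ there are smooth Fano counterexamples in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a normal projective variety over an algebraically closed field $\Bbbk$ of characteristic $p\ge0$, and let $\Omega_Y^{[j]}$ be the double dual of $\Omega^j_Y$. Bott vanishing for $Y$ is the assertion that
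\begin{equation}\label{bott}
H^q(Y,\Omega_Y^{[j]}\otimes L)=0\qquad\text{for all } q>0,\ j\ge0,
\end{equation}
whenever $L$ is an ample line bundle.

The classical examples are toric varieties. Totaro found a non-toric Fano example, the quintic del Pezzo surface over any field \cite{T2}, and later classified the complex Fano threefolds with this property \cite{T3}. Kawakami and Totaro proved \eqref{bott} for normal varieties with an int-amplified endomorphism of degree invertible in $\Bbbk$ \cite{KT}. The work closest to ours is that of Torres \cite{Tor}, who showed that $(\PP^1)^n\git_\cL PGL_2$ satisfies Bott vanishing if $p=0$ and $\cL$ has no strictly semi-stable points.

We settle the question for all $p$ and all $\cL$. Throughout, polarizations are assumed to have a stable point; on $(\PP^1)^n$ this only discards quotients that are empty or a point. Call $\cL$ \emph{primitive} if it is not a proper power of a linearized line bundle. Every quotient is defined by a primitive polarization.

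\begin{theorem}\label{thm:line}
Let $\cL=\cO(d_1,\dots,d_n)$ be a primitive $PGL_2$-linearized ample line bundle on $(\PP^1)^n$, in any characteristic. Then $Y=(\PP^1)^n\git_\cL PGL_2$ satisfies Bott vanishing if and only if
\[d_1+\dots+d_n\ge 2n-4.\]
This inequality always holds when $\cL$ has no strictly semi-stable points.
\end{theorem}

The first exception is the Segre cubic, given by $\cO(1,\dots,1)$ with $n=6$. Theorem \ref{thm:precise} says exactly for which $j$ the vanishing fails, and computes the higher cohomology when $p=0$.

For points in $\PP^r$ the answer depends on the characteristic. If $n>r+1$ is prime to $r+1$, let $Y_{r,n}$ be the quotient of $(\PP^r)^n$ by $PGL_{r+1}$ for equal weights. There are then no strictly semi-stable points, and $Y_{r,n}$ is a smooth Fano variety.

\begin{theorem}\label{thm:stable}
Let $r\ge2$.
\begin{enumerate}
\item[(a)] If $p=0$ or $p\ge n-2$, every quotient $(\PP^r)^n\git_\cL PGL_{r+1}$ without strictly semi-stable points satisfies Bott vanishing.
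\item[(b)] If $0<p<n-2$ and $4\le r\le n-6$, then $Y_{r,n}$ does not satisfy Bott vanishing. The same holds for $r=3$, provided $n\ge9$ and $n\ne2p+1$.
\item[(c)] For every $p>0$, Bott vanishing fails on $Y_{2,n}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Consider the quotients $(\PP^r)^n\git_\cL PGL_{r+1}$ without strictly semi-stable points. For fixed $r$, they all satisfy Bott vanishing if and only if $r=1$ or $p=0$. For fixed $n\ge11$, they all do if and only if $p=0$ or $p\ge n-2$.
\end{corollary}

There is also an optimal numerical bound when strictly semi-stable points are allowed.

\begin{theorem}\label{thm:sing}
Let $r\ge2$, let $\sum d_i=(r+1)d$, and let $L$ be the descent of $\cL=\cO(d_1,\dots,d_n)$ to $Y=(\PP^r)^n\git_\cL PGL_{r+1}$. Suppose $p=0$ or $p\ge n-1$. If $d\ge n-1$, then \eqref{bott} holds for $L$. On the other hand, for every $n\ge2r+5$ there are weights with $d=n-2$ for which it fails in all characteristics.
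\end{theorem}

For $r\ge2$ we do not classify the individual weights. We also leave open the exact range of $n$ in Theorem \ref{thm:stable}(c), and the case $n=2p+1$ excluded in (b).

Like Torres, we combine the quantization theorem of Teleman and Halpern-Leistner \cite{Te,HL} with a Koszul complex of the action. We apply them to the presentation of $Y$ as a torus quotient of a Grassmannian, recalled in Section \ref{sec:git}, so that taking invariants is exact in every characteristic. Section \ref{sec:weights} shows that vanishing descends from the Grassmannian even when $Y$ is singular. Section \ref{sec:koszul} sets up the resolutions we need, and Section \ref{sec:line} proves Theorem \ref{thm:line}. The other results are proved in Section \ref{sec:space}, where the main task is to decide when polyvector fields on a Grassmannian have higher cohomology in characteristic $p$.

\section{GIT quotients and the Grassmannian}\label{sec:git}

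Put $k=r+1$, $l=n-k$ and $X=(\PP^r)^n$. An ample bundle $\cL=\cO(d_1,\dots,d_n)$ is $PGL_k$-linearized when $\sum d_i=kd$ for an integer $d$. It has a stable point exactly when $0<d_i<d$ for all $i$, which we assume. We write $S^m$, $D^m$, $\Lambda^m$ for symmetric, divided and exterior powers, and $\Sigma^\lambda$ for Schur functors.

Let $V=\Bbbk^n$ with basis $e_1,\dots,e_n$, and let $\Gr$ be the Grassmannian of $k$-planes in $V$. It carries the sequence $0\to\cS\to V\otimes\cO\to\cQ\to0$, the line bundle $\cO(1)=\det\cS^\vee$ and the tangent bundle $\cT=\cS^\vee\otimes\cQ$. We write $\Omega^u$ for $\Omega^u_{\Gr}$, so that
\begin{equation}\label{eq:poly}
\Omega^u(d)\cong(\Lambda^{kl-u}\cT)(d-n).
\end{equation}
Weights of $GL(V)$ are written so that $e_i^\vee$ has weight the $i$-th unit vector.

Let $T=\mathbb G_m^n/\mathbb G_m$, with Lie algebra $\ft$. Let $\cM$ be $\cO(d)$ twisted by the character $\prod t_i^{d_i}$. The invariant sections of $\cL^m$ and of $\cM^m$ are the same polynomials on $k\times n$ matrices. This gives the Gelfand--MacPherson correspondence \cite{Ka}:
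\[Y=X\git_\cL PGL_k=\Gr\git_\cM T,\qquad \dim Y=kl-n+1,\]
and the two semi-stable loci define the same quotient stack. Let $U^s\subset U\subset\Gr$ be the stable and semi-stable loci, $\pi:U\to Y$ the quotient map, and $Y^s=\pi(U^s)$. A point is semi-stable if and only if $(d_1,\dots,d_n)/d$ lies in the convex hull of the weights of its nonzero Pl\"ucker coordinates.

The standard charts $W\cong\mathbb A^{kl}$ of $\Gr$ have coordinates $x_\nu$ whose weights are roots $t_i/t_{i'}$. We will use the following elementary fact repeatedly:
\begin{equation}\label{eq:unimod}
\text{any set of roots spans a direct summand of the character lattice of $T$.}
\end{equation}
It shows that all scheme-theoretic stabilizers are subtori. Thus $T$ acts freely on $U^s$. The stabilizer of a point of $U$ acts trivially on the fiber of a power of $\cM$, hence on that of $\cM$. Therefore $\cM|_U=\pi^*L$ for an ample line bundle $L$ on $Y$, which is the descent of $\cL$.

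\subsection{Ample line bundles}
The next two lemmas extend statements from \cite[\S6]{Tor}.

\begin{lemma}\label{lem:walls}
Let $\emptyset\ne I\subsetneq\{1,\dots,n\}$. The one-parameter subgroup scaling the coordinates in $I$ has a fixed point in $U$ if and only if $d$ divides $\sum_{i\in I}d_i$. If $U=U^s$, then $d\ge n$.
\end{lemma}

\begin{proof}
The fixed components are the products $\Gr(a,\Bbbk^I)\times\Gr(k-a,\Bbbk^{I^c})$. For a general point of one of them, the convex hull above is $\{z\in[0,1]^n:\sum_Iz_i=a,\ \sum_{I^c}z_i=k-a\}$. This proves the first claim. If $U=U^s$, it follows that the $n$ sums $d_1+\dots+d_i$, for $0\le i<n$, are distinct modulo $d$.
\end{proof}

\begin{lemma}\label{lem:ample}
Every ample line bundle $A$ on $Y$ is the descent of a polarization $(d_1',\dots,d_n')$ with the same semi-stable locus $U$.
\end{lemma}

\begin{proof}
Extend $\pi^*A$ to a linearized line bundle $\cM'$ on $\Gr$, by taking the closure of an invariant divisor. Choose nonzero sections $s_i$ of a power of $A$ whose nonvanishing loci $Y_i$ are affine and cover $Y$. Let $D$ be the divisorial part of $\Gr\setminus U$. After twisting $\cM'$ by a large multiple of $D$, each $\pi^*s_i$ extends to an invariant section vanishing on $D$.

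The complement of the affine open set $\pi^{-1}(Y_i)$ in $\Gr$ has pure codimension one, so it is the zero set of this section. Hence $\cM'$ is ample, and $U$ is a saturated open subset of its semi-stable locus $U'$. The image $Y$ of $U$ in $U'\git T$ is open and complete, so $U'=U$. In particular $\cM'$ has stable points, which forces $0<d_i'<d'$.
\end{proof}

\subsection{Reflexive differentials}
Let $\Omega^j_{\rm hor}\subset\Omega^j$ be the sheaf of forms killed by contraction with $\ft$. For a set $J$ of coordinates on a chart $W$, let $W_J$ be the open set where these coordinates are nonzero. Then
\begin{equation}\label{eq:forms}
H^0(W_J,\Omega^\bullet)=\bigoplus_u x^u\,\Lambda^\bullet\Bbbk^{I(u)},\qquad I(u)=J\cup\{\nu:u_\nu>0\}.
\end{equation}
Here $u\in\mathbb Z^{kl}$ satisfies $u_\nu\ge0$ for $\nu\notin J$, and $\Bbbk^I$ has basis $dx_\nu/x_\nu$ for $\nu\in I$. Contraction with $\ft$ preserves $u$, and is induced by the weight map $\Bbbk^{I}\to\ft^\vee$. Let $M_I$ be the kernel of this map. The horizontal forms of degree $u$ are $x^u\Lambda^\bullet M_{I(u)}$. By \eqref{eq:unimod}, $\dim M_I$ does not depend on $p$.

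For statements like the following in characteristic zero, see \cite{Br}.

\begin{lemma}\label{lem:refl}
Near any $y\in Y$, the map $\pi$ is Zariski locally isomorphic to some $W_J\to W_J\git T$, where $J$ is the set of nonzero coordinates on the closed orbit over $y$. Moreover $\pi_*(\Omega^j_{\rm hor})^T=\Omega^{[j]}_Y$.
\end{lemma}

\begin{proof}
Choose a chart $W$ containing that orbit. The orbit is closed in both $U$ and $W_J$. Invariant functions separate disjoint closed invariant subsets of an affine variety, so the orbit has a neighborhood saturated in both. This proves the first claim.

The quotient $W_J\git T$ is the toric variety whose cone of monomials is $\{u_\nu\ge0,\ \nu\notin J\}$ in the lattice of invariant Laurent monomials. This cone has full dimension, because $\dim Y=kl-n+1$. By \cite[\S4]{Da}, the reflexive $j$-forms of degree $u$ are $x^u\Lambda^jM'$, where $M'$ is the intersection of the $\Bbbk$-spans of the facets containing $u$.

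Each facet is cut out by some $u_\nu$ with $\nu\notin J$. So \eqref{eq:unimod} gives $M'=M_{I'}$, for a set $I'\supset I(u)$ independent of $p$. If $p=0$, then $M_{I'}$ is the span of the smallest face containing $u$. The coordinates outside $I(u)$ vanish on this face, so $M_{I'}=M_{I(u)}$. Since the dimensions are independent of $p$, the equality always holds.
\end{proof}

\section{Weights and cohomology}\label{sec:weights}

We need the weight estimate behind the quantization theorem \cite{Te,HL}. For a torus it is valid in any characteristic.

\begin{lemma}\label{lem:local}
Let $\mathbb G_m$ act on a smooth variety. Let $Z$ be open in a fixed component, and suppose that $Z^+=\{x:\lim_{t\to0}tx\in Z\}$ is closed, with normal bundle $\cN$ of rank $c$. Let $\cE$ be an equivariant vector bundle such that $(\cE\otimes\det\cN)|_Z$ has weights $\le w$. Then $H^q_{Z^+}(\cE)$ has weights $\le w$, and its part of weight $w$ is that of $H^{q-c}(Z,\cE\otimes\det\cN)$.
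\end{lemma}

\begin{proof}
The variety $Z^+$ is smooth, so the only local cohomology sheaf is in degree $c$. It has an exhaustive filtration with quotients $\cE\otimes\det\cN\otimes D^b\cN$, for $b\ge0$. The weights of $\cN|_Z$ are negative. The map $Z^+\to Z$ is affine, and its algebra of functions has weights $\le0$, with weight zero part $\cO_Z$. Both claims follow.
\end{proof}

\begin{proposition}[{cf.\ \cite[Theorem 7.1]{Te}, \cite[\S3]{Tor}}]\label{prop:quant}
For all $q$ and $u$, restriction gives an isomorphism $H^q(\Gr,\Omega^u\otimes\cM)^T\cong H^q(U,\Omega^u\otimes\cM)^T$.
\end{proposition}

\begin{proof}
One obtains $U$ by successively removing the Kempf--Ness strata \cite[\S\S12--13]{Ki}. Each is a set $Z^+$ as above, for a one-parameter subgroup acting with negative weight on $\cM|_Z$. The positive weights of $\Omega^1|_Z$ are those of $\cN^\vee$. Hence $(\Omega^u\otimes\cM\otimes\det\cN)|_Z$ has negative weights, and the local cohomology has no invariants.
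\end{proof}

\subsection{Descent to the quotient}
The splitting used below is a coherent analogue of the short exact sequences of Duflot \cite{Du}.

\begin{proposition}\label{prop:descent}
If $H^q(\Gr,\Omega^u\otimes\cM)^T=0$ for all $q>0$ and all $u$, then \eqref{bott} holds for $(Y,L)$.
\end{proposition}

\begin{proof}
In this proof, call an equivariant sheaf $\mathcal F$ acyclic if $H^q(U,\mathcal F\otimes\cM)^T=0$ for $q>0$. Fix a basis $v_1,\dots,v_{n-1}$ of $\ft$, and let $A_s\subset\Omega^\bullet$ be the common kernel of the contractions with $v_1,\dots,v_s$. Then $A_0$ is acyclic by Proposition \ref{prop:quant}. By Lemma \ref{lem:refl}, we must show that $A_{n-1}$ is acyclic.

Suppose $A=A_s$ is acyclic. Contraction with $v_{s+1}$ acts on $A$, with kernel $Z=A_{s+1}$ and image $B\subset Z$. Call a subtorus $H\subset T$ special if $v_{s+1}\in\Lie H+\langle v_1,\dots,v_s\rangle$. Let $K\subset A$ consist of the forms that pull back to zero on the fixed locus of every special subtorus. We claim that
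\[K+Z=A,\qquad K\cap Z=B.\]

We check this in each degree $u$ of \eqref{eq:forms}, with $J=\emptyset$. Let $H_u$ be the subtorus fixing $x_\nu$ for all $\nu\in I(u)$. Forms of degree $u$ pull back injectively to $W^H$ if $H\subset H_u$, and to zero otherwise. Also $A_u=x^u\Lambda^\bullet N$, where $N\subset\Bbbk^{I(u)}$ is the annihilator of $v_1,\dots,v_s$. If $H_u$ is special, then $v_{s+1}$ vanishes on $N$, so $Z_u=A_u$ and $B_u=K_u=0$. Otherwise $v_{s+1}$ is nonzero on $N$, so its Koszul complex is exact and $Z_u=B_u$. In that case no subtorus of $H_u$ is special, so $K_u=A_u$. This proves the claim.

We obtain exact sequences
\[0\to B^j\to A^j\to (Z^j/B^j)\oplus B^{j-1}\to0.\]
By descending induction on $j$, all the $B^j$ and $Z^j/B^j$ are acyclic. Hence so is $Z$.
\end{proof}

\section{Koszul complexes}\label{sec:koszul}

\subsection{The complex of the torus action}
Contraction defines a complex $\cK_j$ on $\Gr$ with terms
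\[\cK_j^{-i}=D^i\ft\otimes\Omega^{j+n-1+i}\otimes\cM,\qquad i\ge0.\]
Contraction with a generator of $\Lambda^{n-1}\ft$ maps it to $\Omega^j_{\rm hor}\otimes\cM$. This gives a morphism
\[\varepsilon:\pi_*(\cK_j|_U)^T\to\Omega_Y^{[j]}\otimes L.\]
By Proposition \ref{prop:quant}, the source has hypercohomology $H^q(\Gr,\cK_j)^T$. The complex and the action are defined over $\mathbb Z$, and invariants of a torus commute with base change. So if one of these groups is nonzero for $p=0$, it is nonzero for every $p$.

\begin{lemma}\label{lem:eps}
The map $\varepsilon$ is a quasi-isomorphism over $Y^s$. It is a quasi-isomorphism everywhere if $\dim(Y\setminus Y^s)<j$.
\end{lemma}

\begin{proof}
Work in the local model at $y$ from Lemma \ref{lem:refl}, in the degree $u$ of an invariant monomial. Put $I=I(u)$. If $\Bbbk^I\to\ft^\vee$ is onto, we get the Koszul resolution of $\Lambda^jM_I$. This is always the case when $y\in Y^s$.

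Otherwise, the subvariety $\{x_\nu=0,\ \nu\notin I\}$ of $W_J$ contains no stable points. Its image passes through $y$ and has dimension $\dim M_I$. Under the second hypothesis, $\dim M_I<j$ and $|I|<j+n-1$. So both the source and the target vanish in degree $u$.
\end{proof}

\subsection{Polyvector fields}
The sequence $0\to\cS^\vee\otimes\cS\to\cS^\vee\otimes V\to\cT\to0$ gives a Koszul resolution
\begin{equation}\label{eq:res}
0\to\cE_a\to\dots\to\cE_0\to\Lambda^a\cT\to0,\qquad
\cE_i=\Lambda^{a-i}(\cS^\vee\otimes V)\otimes D^i(\cS^\vee\otimes\cS).
\end{equation}
We control its terms using good filtrations \cite[II.4]{Ja}, that is, filtrations by induced modules $\nabla(\alpha)$. The good filtration dimension $\gfd M$ of a $GL_k$-module is the length of a shortest right resolution by modules with good filtrations. It is also the largest $q$ such that $H^q(GL_k,M\otimes M')\neq0$ for some $M'$ with a good filtration \cite{FP}. Good filtrations are preserved by tensor products and by restriction to Levi subgroups. Thus $\gfd$ is subadditive under tensor products, and does not increase under such restrictions.

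Let $E$ be the standard representation of $GL_k$. A module $M$ defines a bundle $M(\cS^\vee)$ on $\Gr$, with $E(\cS^\vee)=\cS^\vee$. The ring $R=S^\bullet(E^\vee\otimes V^\vee)$ has a good filtration.

\begin{lemma}\label{lem:window}
Suppose all entries of all weights of $M$ are at least $-l$. Then
\[H^q(\Gr,M(\cS^\vee))=H^q(GL_k,M\otimes R)\]
as $GL(V)$-modules. In particular this group vanishes for $q>\gfd M$.
\end{lemma}

\begin{proof}
For $q=0$ this holds because the matrices of rank $<k$ have codimension $l+1\ge2$. For $M=\nabla(\alpha)$, the right side vanishes when $q>0$. So does the left side, by Kempf's vanishing theorem, if $\alpha_k\ge0$. If $-l\le\alpha_k<0$, the left side is the cohomology of a line bundle on the variety of flags $S_1\subset\dots\subset S_k\subset V$. This line bundle restricts to $\cO(\alpha_k)$ on the fibers $\PP^l$ of the map forgetting $S_k$, so it has no cohomology.

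Finally, $M\otimes\det^l$ is polynomial. An injective resolution over the Schur algebra therefore resolves $M$ by modules filtered by these $\nabla(\alpha)$.
\end{proof}

Call a bundle \emph{good} if it is obtained by applying a polynomial $GL_k\times GL_l$-module with a good filtration to $(\cS^\vee,\cQ)$. By Kempf's theorem and \cite[II.5.4]{Ja}, the bundle $\nabla(\alpha)(\cS^\vee)\otimes\nabla(\gamma)(\cQ)$ has no higher cohomology if $\alpha_k+\gamma_l\ge-1$. Hence, if $\cP$ is good,
\begin{equation}\label{eq:good}
\cP,\quad \cP(-1),\quad \cP\otimes\cS,\quad\cP\otimes\cQ^\vee\quad\text{have no higher cohomology.}
\end{equation}

\section{The case of $X=(\PP^1)^n$}\label{sec:line}

In this section $k=2$ and $\sum d_i=2d$.

\begin{lemma}\label{lem:gr2}
In any characteristic, $(\Lambda^a\cT)(m)$ has no higher cohomology if $a\le m+n-2$.
\end{lemma}

\begin{proof}
A $GL_2$-module whose weights have the form $(u,-u)$ with $|u|\le i$ has $\gfd\le i$. Indeed, it suffices to check this for simple modules. The simple module of highest weight $(i,-i)$ embeds in $\nabla(i,-i)$, and induction applies to the quotient.

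Thus the module defining $\cE_i(m)$ in \eqref{eq:res} has $\gfd\le i$. The entries of its weights are at least $m-a\ge-l$. By Lemma \ref{lem:window}, $H^q(\cE_i(m))=0$ for $q>i$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:precise}
In any characteristic, $\Omega_Y^{[j]}\otimes L$ has nonzero higher cohomology if and only if $1\le j\le n-2-d$. For such $j$ and $p=0$, the higher cohomology lies in degree $j+1$ and has dimension $\binom{n-1}{d+j+1}$.
\end{theorem}

\begin{proof}
The case $j=0$ follows from Proposition \ref{prop:quant}, so let $j\geq1$. A closed strictly semi-stable orbit consists of configurations supported at two points. Hence $Y\setminus Y^s$ is finite. By Lemma \ref{lem:eps}, the cone of $\varepsilon$ has finite support, and it lies in degrees $\le0$. Therefore
\begin{equation}\label{eq:compare}
H^q(\Gr,\cK_j)^T\to H^q(Y,\Omega_Y^{[j]}\otimes L)
\quad\text{is onto for $q=1$ and bijective for $q\ge2$.}
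\end{equation}
By \eqref{eq:poly}, the terms of $\cK_j$ are sums of bundles $(\Lambda^a\cT)(d-n)$ with $a\le n-3-j$. Lemma \ref{lem:gr2} now gives the vanishing for $j\ge n-1-d$.

Suppose $e=n-2-d-j\ge0$, and first take $p=0$. We recall the cohomology of $\Omega^u(d)$, following \cite{Sn}. Its summands are $\Sigma^\lambda\cS\otimes\Sigma^{\lambda'}\cQ^\vee(d)$, where $\lambda=(b_1-1,b_2)$ has size $u$ and $0\le b_2<b_1<n$. Adding $(0,-1,\dots,1-n)$ to the highest weight gives $d-b_2,\ d-b_1$, followed by the numbers $-b$ with $0\le b<n$ and $b\ne b_1,b_2$.

By Bott's theorem, higher cohomology occurs exactly when $(b_1,b_2)=(d+s,s)$ with $1\le s\le n-1-d$. (The further condition $s<d$ is automatic, as $n\le2d$.) In that case
\[H^s(\Gr,\Omega^{d+2s-1}(d))=\Sigma^{(d-s,1^{d+s})}V^\vee.\]
Since all $d_i$ are positive, a semistandard tableau of this shape and content $(d_1,\dots,d_n)$ amounts to a choice of $d+s$ elements of $\{2,\dots,n\}$. So this weight has multiplicity $\binom{n-1}{d+s}$.

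Put $h=n-1-d-s$. In the hypercohomology spectral sequence of $\cK_j$, the group above appears in the term with $i=e-2h$, in total degree $s-i=j+1+h\ge2$. All other nonzero entries have total degree $\le0$. Hence $H^q(\Gr,\cK_j)^T=0$ for $1\le q\le j$, and
\[
\sum_{q>j}(-1)^{q-j-1}\dim H^q(\Gr,\cK_j)^T=\sum_h(-1)^h\binom{n-1}{h}\dim D^{e-2h}\ft=\binom{n-1}{e}.
\]
The last equality compares coefficients of $z^e$ in $(1-z^2)^{n-1}/(1-z)^{n-1}=(1+z)^{n-1}$. Thus $H^q(\Gr,\cK_j)^T\ne0$ for some $q\ge2$. This persists in every characteristic, and \eqref{eq:compare} gives the nonvanishing on $Y$.

It remains to exclude $q\ge j+2$ when $p=0$. As in \cite{Tor}, consider the complex
\[[\Omega^j\to\Omega^{j-1}\otimes\ft^\vee\to\dots\to S^j\ft^\vee]\otimes\cM\]
in degrees $0,\dots,j$. Since $j\le d$, its terms have no higher cohomology, so its hypercohomology vanishes above degree $j$. Its invariant direct image on $Y$ has zeroth cohomology sheaf $\Omega_Y^{[j]}\otimes L$, and its other cohomology sheaves have finite support. With Proposition \ref{prop:quant}, this gives $H^q(Y,\Omega_Y^{[j]}\otimes L)=0$ for $q\ge j+2$.
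\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
The last assertion follows from Lemma \ref{lem:walls}. If $\sum d_i<2n-4$, then $d\le n-3$, and Bott vanishing fails by Theorem \ref{thm:precise}.

Conversely, suppose it fails. By Lemma \ref{lem:ample} and Theorem \ref{thm:precise}, there is a polarization $(d_i')$ with the same semi-stable locus and $\sum d_i'\le2n-6$. We show that $(d_i)=(d_i')$. By Lemma \ref{lem:walls}, for any signs $\epsilon_i=\pm1$,
\begin{equation}\label{eq:signs}
\textstyle\sum\epsilon_id_i'=0\ \Longrightarrow\ \sum\epsilon_id_i=0.
\end{equation}
Let $A=\{i:d_i'=1\}$. Then $|A|\ge6+\sum_{i\notin A}(d_i'-2)$. So any one or two of the weights $d_i'$ outside $A$ have sum at most $|A|-2$.

Consider signs outside $A$ whose signed sum has absolute value at most $|A|-2$. Since $\sum d'_i$ is even, they extend to a relation $\sum\epsilon_id_i'=0$ that uses both signs on $A$. Such signs exist: if each new sign opposes the running sum, that sum stays bounded by the largest weight used. Exchanging two opposite signs on $A$ in \eqref{eq:signs} shows that the $d_i$ for $i\in A$ have a common value $c$.

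Now fix $i\notin A$, and choose signs outside $A\cup\{i\}$ in the same way. Let $\sigma$ and $\sigma'$ be the resulting sums for the two polarizations. Both $\sigma'\pm d_i'$ have absolute value at most $|A|-2$. So \eqref{eq:signs} gives $\sigma\pm d_i=c(\sigma'\pm d_i')$, and hence $d_i=cd_i'$. As $\cL$ is primitive, $c=1$.
\end{proof}

\section{The case of $X=(\PP^r)^n$ with $r\ge2$}\label{sec:space}

\subsection{Large characteristic}
By the Cauchy formula, the module defining $\Lambda^a\cT$ has the same character as $\bigoplus\nabla(\lambda)\boxtimes\nabla(\lambda')$. Here $\lambda$ runs over the partitions of $a$ in the $k\times l$ rectangle. By \cite[II.5.6]{Ja}, such a summand is simple if
\begin{equation}\label{eq:alcove}
\lambda_1-\lambda_k+k-1\le p\qquad\text{and}\qquad\lambda'_1-\lambda'_l+l-1\le p.
\end{equation}
Hence $\Lambda^a\cT$ is good when $p=0$ or $p\ge n-1$.

\begin{proof}[Proof of Theorem \ref{thm:sing}]
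The vanishing follows from this observation, \eqref{eq:poly}, \eqref{eq:good} and Proposition \ref{prop:descent}.

For the second claim, take $n-2k$ weights equal to $k$ and $2k$ weights equal to $k-1$. Then $d=n-2>2k$. Put $j=(k-2)(l-2)$. The set $Y\setminus Y^s$ is covered by the images of the fixed components $\Gr(k_1,k_1+l_1)\times\Gr(k_2,k_2+l_2)$ of Lemma \ref{lem:walls} that meet $U$. For these, all $k_i,l_i\ge1$, and the image has dimension at most
\[(k_1-1)(l_1-1)+(k_2-1)(l_2-1)=j-(k_1-1)(l_2-1)-(k_2-1)(l_1-1).\]
Since $k,l\ge3$, this equals $j$ only if $k_i=l_i=1$ for some $i$. That would require two weights with sum $d$, which is impossible. So $\varepsilon$ is a quasi-isomorphism by Lemma \ref{lem:eps}, and it suffices to show that $H^1(\Gr,\cK_j)^T\ne0$ for $p=0$.

The terms of $\cK_j$ are $D^i\ft\otimes(\Lambda^{n-3-i}\cT)(-2)$. By Bott's theorem, $\Sigma^\lambda\cS^\vee\otimes\Sigma^{\lambda'}\cQ(-2)$ has higher cohomology exactly when $\lambda$ has $k-1$ rows and $l-1$ columns. In our range this leaves only the hook $(l-1,1^{k-2})$, with $i=0$. It contributes
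\[H^1(\Gr,\Omega^{j+n-1}(d))=\Sigma^{(n-3,(k-1)^{n-2},1)}V^\vee.\]
The weight $(d_1,\dots,d_n)$ occurs here, since it is the smallest dominant weight of its degree.
\end{proof}

\subsection{The Frobenius pullback of $\cT$}
From now on $p>0$, and $F^*$ denotes Frobenius pullback. Cohomology is taken on $\Gr$ unless indicated otherwise.

\begin{lemma}\label{lem:frob}
Let $\cP$ be good. Then $H^q(\Lambda^p\cT\otimes\cP)=0$ for all $q>0$ if and only if $H^s(F^*\cT\otimes\cP)=0$ for all $s\ge p$. For $\cP=\cO$, the same equivalence holds for the $T$-invariant parts.
\end{lemma}

\begin{proof}
In the exact complex
\[0\to D^p\cT\to D^{p-1}\cT\otimes\cT\to\dots\to\cT\otimes\Lambda^{p-1}\cT\to\Lambda^p\cT\to0,\]
the middle terms are summands of $\cT^{\otimes p}$, hence good. So $H^q(\Lambda^p\cT\otimes\cP)=H^{q+p-1}(D^p\cT\otimes\cP)$ for $q>0$.

The norm map gives an exact sequence $0\to F^*\cT\to S^p\cT\to D^p\cT\to F^*\cT\to0$, and $S^p\cT$ is good by the Cauchy filtration. Put $C^s=H^s(F^*\cT\otimes\cP)$. For $s>0$ we get exact sequences
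\[C^{s+1}\to H^s(D^p\cT\otimes\cP)\to C^s\to C^{s+2}.\]
One implication is now immediate. For the other, take the largest $s$ with $C^s\ne0$. All these maps are equivariant.
\end{proof}

\begin{proposition}\label{prop:border}
Suppose $k,l\ge2$ and $p=n-2$ is odd. Then $(\Lambda^a\cT)(m)$ has no higher cohomology for any $a,m\ge0$.
\end{proposition}

\begin{proof}
Call a bundle elementary if it is a homogeneous summand of some $(\cS^\vee)^{\otimes u}\otimes\cQ^{\otimes v}$, up to a power of $\det V$. Since $\min(k,l)<p$, the bundle $\cO(1)$ is elementary. If $\cP'$ is good and $\cP$ is elementary, the tautological sequences and \eqref{eq:good} show that
\begin{equation}\label{eq:mult}
H^0(\cP')\otimes H^0(\cP)\to H^0(\cP'\otimes\cP)\quad\text{is onto.}
\end{equation}

\emph{Step 1: $\Lambda^p\cT\otimes\cP$ has no higher cohomology for $\cP$ elementary.}
Let $\Theta_i=\Sigma^{(p-i+1,1^{i-1})}$. For every vector bundle $\cE$, the de Rham differential gives a natural exact sequence \cite{FLS}, \cite[\S4]{FS}
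\[0\to F^*\cE\to\Theta_1\cE\to\dots\to\Theta_p\cE\to0.\]
Here $\Theta_i\cE=0$ if $i$ exceeds the rank. So $F^*\cS^\vee$ and $F^*\cQ$ have resolutions by good bundles of lengths $k-1$ and $l-1$. It follows that $H^s(F^*\cT\otimes\cP)=0$ for $s>n-2=p$.

The bundle $\Theta_l\cQ=S^{p-l}\cQ\otimes\det\cQ$ is elementary. By \eqref{eq:mult}, the top group $H^{n-2}(F^*\cT\otimes\cP)$ is therefore spanned by cup products $xyz$, where
\[x\in H^{k-1}(F^*\cS^\vee),\qquad y\in H^{l-1}(F^*\cQ),\qquad z\in H^0(\cP)\]
and $x,y$ are weight vectors. By Lemma \ref{lem:frob}, it suffices to prove $xy=0$.

The tautological sequences give classes $\delta x\in H^k(F^*\cQ^\vee)$ and $\delta y\in H^l(F^*\cS)$. Up to sign, $\delta x\,\delta y$ is the image of $xy$ under the connecting maps
\[H^{n-2}(F^*\cT)\to H^{n-1}(F^*(\cS^\vee\otimes\cS))\to H^n(F^*(\cQ^\vee\otimes\cS)).\]
These are injective, since $H^{n-2}(F^*\cS^\vee)=0$ and $H^{n-1}(F^*\cS)=H^{n-2}(F^*\cQ)=0$.

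The class $x$ lies in the cokernel of $\Theta_{k-1}V^\vee\to\Theta_kV^\vee$. This cokernel is a polynomial functor vanishing on spaces of dimension $k$. So the weight of $x$ has more than $k$ positive entries. Likewise the weight of $y$ has more than $l$ negative entries. Choose an index $i$ belonging to both sets.

The open set $U_1=\{\cS\not\subset\ker e_i^\vee\}$ is attracted to $\{e_i\in\cS\}$ by $e_i\mapsto t^{-1}e_i$. On that fixed component $\cQ$ has weight zero, whereas $\delta x$ has positive weight. By Lemma \ref{lem:local}, $\delta x$ vanishes on $U_1$. Using $e_i\mapsto te_i$, we see in the same way that $\delta y$ vanishes on $U_2=\{e_i\notin\cS\}$. Since $U_1\cup U_2=\Gr$, the product $\delta x\,\delta y$ is zero.

\emph{Step 2: arbitrary $a$.}
The bundle $\Lambda^a\cT$ is the space of $\fS_a$-coinvariants of $\mathcal W=(\cS^\vee)^{\otimes a}\otimes\cQ^{\otimes a}\otimes\mathrm{sgn}$. The block idempotents $b$ of $\Bbbk\fS_a$, acting on the first factor, split it into summands $b\Lambda^a\cT$. All partitions in a block have the same number $w$ of hook lengths divisible by $p$, and a Sylow $p$-subgroup of $\fS_{pw}$ is a defect group \cite[Chapters 2 and 6]{JK}. We may assume $a\ge p$, since otherwise $\Lambda^a\cT$ is good.

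If $w\le1$, then $b$ is the relative trace from $\fS_p$ of an element $b'$ commuting with $\fS_p$. Its action on coinvariants factors as
\[\mathcal W_{\fS_a}\xrightarrow{\ \rm transfer\ }\mathcal W_{\fS_p}\xrightarrow{\ b'\ }\mathcal W_{\fS_p}\to\mathcal W_{\fS_a}.\]
So $b\Lambda^a\cT$ is a summand of $\Lambda^p\cT\otimes\cT^{\otimes(a-p)}$, and Step 1 applies.

Suppose $w\ge2$. Lifting $b$ to $\mathbb Z_p$ shows that the character of $b\Lambda^a\cT$ is the part of the Cauchy sum with $\lambda$ in the block. Hook lengths in the rectangle are at most $n-1=p+1$, so such a $\lambda$ has two hooks of length $p$. Its corner hook then has length $n-1$, which means $\lambda_k\ge1$ and $\lambda_l'\ge1$. Thus \eqref{eq:alcove} holds, and $b\Lambda^a\cT$ is good.
\end{proof}

\subsection{Nonvanishing}
Call the pair $(k,l)$ \emph{obstructed} if $H^q(\Gr,\Lambda^a\cT)^T\ne0$ for some $q>0$ and some $a$. By duality of Grassmannians, this is symmetric in $k$ and $l$.

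\begin{lemma}\label{lem:obstructed}
If $(k,l)$ is obstructed and $\gcd(k,n)=1$, then some $\Lambda^bT_Y$ has higher cohomology on $Y=Y_{r,n}$. In particular, Bott vanishing fails.
\end{lemma}

\begin{proof}
Take all $d_i=k$, so that $\cM=\omega_{\Gr}^{-1}$. The action on $U$ is free, and
\begin{equation}\label{eq:tangent}
0\to\ft\otimes\cO_U\to\cT|_U\to\pi^*T_Y\to0
\end{equation}
is exact. Hence $L=\omega_Y^{-1}$, and $\Lambda^a\cT|_U$ is filtered by pullbacks of the bundles $\Lambda^bT_Y=\Omega_Y^{\dim Y-b}\otimes L$. Now apply Proposition \ref{prop:quant}.
\end{proof}

We give three sources of obstructions.

\begin{lemma}\label{lem:first}
If $3\le k,l<p\le n-3$, then $(k,l)$ is obstructed.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:frob}, it suffices to show that $H^{n-3}(F^*\cT)^T\ne0$. Let $\mathbb G_m$ act with weight $0$ on $V_1=\langle e_1,\dots,e_k\rangle$ and with weight $1$ on $V_2=\langle e_{k+1},\dots,e_n\rangle$. The fixed components are $Z_s=\Gr(k-s,V_1)\times\Gr(s,V_2)$. On $Z_s$, the bundle $F^*\cT$ has weights $\le p$, and $\det\cN$ has weight $-s^2$.

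The open stratum $Z_0^+$ is affine. On $Z_1=\PP^{k-1}\times\PP^{l-1}$ we have $\cN=\cO(1,1)$. The weight one part of $\cT$ there is $\cQ_1\boxtimes\cQ_2$, where $\cQ_1$ and $\cQ_2$ are the tautological quotients of $V_1^\vee$ and $V_2$. Apply Lemma \ref{lem:local} to the strata $Z_s^+$. It shows that $H^{n-3}(F^*\cT)$ has weights $\le p-1$, and that its part of weight $p-1$ is
\[H^{n-4}\bigl(Z_1,(F^*\cQ_1)(1)\boxtimes(F^*\cQ_2)(1)\bigr).\]
The sequence $0\to\cO(1-p)\to\cO(1)^k\to(F^*\cQ_1)(1)\to0$ shows that the top cohomology of $(F^*\cQ_1)(1)$ is in degree $k-2$, and equals $H^{k-1}(\cO(1-p))$. The second factor is similar. So the group above is
\[(D^{p-1-k}V_1^\vee\otimes\det V_1^\vee)\otimes(D^{p-1-l}V_2\otimes\det V_2).\]

Its highest weight $\beta=(p-k,1^{k-1},(-1)^{l-1},l-p)$ is therefore a maximal weight of $H^{n-3}(F^*\cT)$. Hence the simple $GL(V)$-module of highest weight $\beta$ is a composition factor. Consecutive entries of $\beta$ differ by less than $p$. By the theorem of Suprunenko and Premet \cite{Pr}, a simple module with such a highest weight has the same set of weights as in characteristic zero. The entries of $\beta$ sum to zero, so zero is one of these weights.
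\end{proof}

The other two sources use tilting modules, that is, modules that have a good filtration and whose dual has one. The following argument is due to Mazorchuk and Ovsienko \cite{MO}.

\begin{lemma}\label{lem:tilt}
Let $M\ne0$ be a polynomial module of degree $i$ for a general linear group, and let $\gamma=\gfd M$. Then $\Ext^\gamma(C,M)\ne0$ for an indecomposable polynomial tilting module $C$ of degree $i$. If $M$ is simple, then $\Ext^{2\gamma}(M,M)\ne0$.
\end{lemma}

\begin{proof}
Represent $M$ by a bounded complex $C^\bullet$ of polynomial tilting modules. We may assume that no component of a differential is an isomorphism between indecomposable summands. Let $C^g$ be the last nonzero term, so that $\gamma\le g$. Tilting modules have no higher extensions with one another. The identity of $C^g$ thus gives a nonzero class in $\Ext^g(C^g,M)$, and $\gamma=g$.

Simple modules and tilting modules are self-dual under contravariant duality. So a simple $M$ is also represented by the dual complex, which begins with $C^\gamma$ in degree $-\gamma$. The identity of $C^\gamma$ now gives a class in $\Ext^{2\gamma}(M,M)$. It is nonzero because the null-homotopic maps lie in the radical of $\End C^\gamma$.
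\end{proof}

Let $g(i)$ be the largest good filtration dimension of a polynomial $GL_k$-module of degree $i$. Consider a polynomial $GL_k\times GL_k$-module of bidegree $(i,i)$, evaluated at $(E,E^\vee)$. Passing to composition factors and using subadditivity, we see that it has $\gfd\le2g(i)$. Together with Lemma \ref{lem:tilt}, this shows that the Schur algebra $D^i(E\otimes E^\vee)$ has global dimension $2g(i)$. We use three known results.
\begin{enumerate}
\item[(G1)] If $i\le k$, then $g(i)$ is $i$ minus the sum of its digits in base $p$ \cite{T1}.
\item[(G2)] If $p>k$, then $g(i)=(k-1)\lfloor i/p\rfloor$ \cite[Theorem 5.8]{Pa}.
\item[(G3)] If none of the numbers $m_{st}=\alpha_s-\alpha_t+t-s$, for $s<t$, is divisible by $p$, then the Weyl module of highest weight $\alpha$ has $\gfd=\sum_{s<t}\lfloor m_{st}/p\rfloor$ \cite{Pa}.
\end{enumerate}

Suppose $a\le l+1$ and $2g(i)\le i$ for all $i<a$. Then Lemma \ref{lem:window} gives $H^q(\cE_i)=0$ for $q>i$ and $i<a$ in \eqref{eq:res}. Consequently
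\begin{equation}\label{eq:last}
H^q(\Lambda^a\cT)=H^{q+a}\bigl(D^a(\cS^\vee\otimes\cS)\bigr)\qquad\text{for }q>0.
\end{equation}

\begin{lemma}\label{lem:second}
If $2g(a)>a$ for some $a\le l$, then $(k,l)$ is obstructed.
\end{lemma}

\begin{proof}
Take $a$ minimal and put $\gamma=g(a)$. Apply \eqref{eq:last} and Lemma \ref{lem:window}. The center of $GL_k$ shows that only the constants in $R$ contribute. So
\[H^{2\gamma-a}(\Lambda^a\cT)=H^{2\gamma}\bigl(GL_k,D^a(E\otimes E^\vee)\bigr),\]
with trivial action of $T$. Choose a simple polynomial module $M$ of degree $a$ with $\gfd M=\gamma$. The Schur algebra surjects onto $\End M$, and the kernel has $\gfd\le2\gamma$. Hence the group above surjects onto $\Ext^{2\gamma}(M,M)$, which is nonzero.
\end{proof}

\begin{lemma}\label{lem:third}
Put $c=l+1$ and $E'=\Bbbk^{k-1}$. Suppose that $2g(i)\le i$ for all $i\le c$, and that the $GL_{k-1}$-module $D^cE'$ has $\gfd=\gamma\ge2$. Suppose also that $p\ge k$, or that $k=3$ and $n$ is odd. Then $(k,l)$ is obstructed.
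\end{lemma}

\begin{proof}
Consider the natural map of bifunctors $D^c(E_1\otimes E_2)\to D^cE_1\otimes S^cE_2$. It is bijective on the weight space $(c,0,\dots,0)$ of $GL(E_2)$. So the $GL(E_2)$-weights of its kernel and cokernel have entries $\le l$. By Lemma \ref{lem:window}, the corresponding bundles for $(\cS^\vee,\cS)$ have no cohomology above degree $2g(c)\le c$. With \eqref{eq:last}, this gives a surjection
\[H^{\gamma-1}(\Lambda^c\cT)\twoheadrightarrow H^{\gamma+l}(D^c\cS^\vee\otimes S^c\cS).\]

We compute the target on the variety of flags $\cS'\subset\cS$ with $\cS'$ of rank $k-1$. There it is the cohomology of $D^c\cS^\vee\otimes(\cS/\cS')^c$. This bundle is filtered by the $D^e\cS'^\vee\otimes(\cS/\cS')^e$, for $0\le e\le c$. The flag variety is a $\PP^l$-bundle over $\Gr'=\Gr(k-1,V)$, with $\cS/\cS'=\cO(-1)$. The term $e=0$ has only $H^0$, and the terms $0<e<c$ have no cohomology. So the target is
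\[H^\gamma(\Gr',D^c\cS'^\vee\otimes\det\cS'^\vee)\otimes\det V.\]
By Lemma \ref{lem:window} for $\Gr'$, its $T$-invariant part is
\[\Ext^\gamma_{GL_{k-1}}\bigl(E'^{\otimes n},D^cE'\otimes\det E'\bigr).\]

By Lemma \ref{lem:tilt}, it remains to check that every indecomposable polynomial tilting module of degree $n$ is a summand of $E'^{\otimes n}$. Each is a summand of a tensor product of exterior powers of $E'$ \cite{Do}. If $p\ge k$, these exterior powers are summands of tensor powers. If $k=3$, then $E'\otimes\det E'$ is a summand of $E'^{\otimes3}$. For odd $n$ it follows that every $E'^{\otimes(n-2e)}\otimes(\det E')^e$ is a summand of $E'^{\otimes n}$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
(a) We may assume $l\ge2$, since otherwise $Y$ is a point. Then $n\ge5$. By Lemmas \ref{lem:ample} and \ref{lem:walls}, every ample line bundle comes from weights with $d\ge n$. If $p\ne n-2$, apply Theorem \ref{thm:sing}. If $p=n-2$, apply Propositions \ref{prop:border} and \ref{prop:descent}.

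(b) By Lemma \ref{lem:obstructed}, we must show that $(k,l)$ is obstructed. By symmetry we may assume $4\le k<l$. If $p>l$, use Lemma \ref{lem:first}. So let $p\le l$.

Suppose $p<2k-2$. If $p$ is odd, (G1) and (G2) give $2g(p)=2\min(k,p)-2>p$. If $p=2$, then $2g(4)=6>4$. In both cases Lemma \ref{lem:second} applies.

Suppose $p\ge2k-2$. Then $2g(i)\le i$ for all $i$, by (G2). By Lemma \ref{lem:third}, it suffices to show that $\gfd D^cE'\ge2$, where $c=l+1>p$. We use (G3) in three cases.
\begin{itemize}
\item If $k\ge5$, the restriction of $D^cE'$ to $GL_3$ has the summand $D^p\Bbbk^3$, which has $\gfd=2$.
\item If $k=4$ and $c\ge2p$, the restriction to $GL_2$ has the summand $D^{2p}\Bbbk^2$, which has $\gfd=2$.
\item If $k=4$ and $c<2p$, then $c=n-3$ is even and differs from $2p-2$. So $p<c+1<c+2<2p$, and $\gfd D^c\Bbbk^3=2$.
\end{itemize}

(c) Let $k=3$. If $2g(a)>a$ for some $a$, Lemma \ref{lem:second} applies for all large $n$. Otherwise we use Lemma \ref{lem:third}, with $c=n-2$. For odd $p$, take $n\ge2p+2$ with $p\nmid n-1$. Then (G3) gives $\gfd D^c\Bbbk^2\ge2$.

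For $p=2$, take $n=4m+3$ with $m\ge2$. Then $D^c\Bbbk^2=\Bbbk^2\otimes F^*D^{2m}\Bbbk^2$. The functor $\Bbbk^2\otimes F^*(-)$ is an equivalence onto a sum of blocks of $SL_2$-modules, and it preserves induced modules \cite[II.3.19, II.10.5]{Ja}. Hence $\gfd D^c\Bbbk^2=\gfd D^{2m}\Bbbk^2=m$, by (G3).

In each case infinitely many of these $n$ are prime to $3$, and Lemma \ref{lem:obstructed} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Combine Theorems \ref{thm:line} and \ref{thm:stable}. For $n\ge11$ we need an integer $k$ prime to $n$ with $5\le k\le n-5$. Take $(n-1)/2$ if $n$ is odd, $n/2-1$ if $4\mid n$, and $n/2-2$ otherwise.
\end{proof}

\section{A note on Fano varieties}

The Fano variety $Y=Y_{r,n}$ has dimension $r(n-r-2)$. It is rigid in every characteristic. Indeed, $\cO$ and $\cT$ are good, so \eqref{eq:tangent} and Proposition \ref{prop:quant} give $H^q(Y,T_Y)=0$ for $q>0$.

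Totaro asked whether a rigid Fano variety satisfies \eqref{bott} for all $L$ of the form $\omega_Y^{-1}\otimes N$ with $N$ nef \cite[\S2]{T3}. In characteristic zero, certain symplectic Grassmannians do not \cite{BS}. Our examples give a negative answer in every positive characteristic, with $N$ trivial, even though they lift to varieties satisfying Bott vanishing.

For a concrete case, take seven points in the plane and $p=3$. Here $g(1)=g(2)=0$ and $g(3)=2$. The proof of Lemma \ref{lem:second} gives $H^1(\Gr,\Lambda^3\cT)^T\ne0$, while $\Lambda^b\cT$ is good for $b\le2$. By \eqref{eq:tangent}, the sixfold $Y=Y_{2,7}$ has $H^1(Y,\Lambda^3T_Y)\ne0$ in characteristic $3$. By Theorem \ref{thm:stable}(a), it satisfies Bott vanishing in characteristic $0$ and in every characteristic $p\ge5$.

\end{document}
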